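# A short proof of the sharp influence bound for convex sets in the ternary hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Black, Blais and Harms proved that every convex subset of $\{-1,0,1\}^n$ has influence $O(n^{3/4}\log^{1/4}n)$. We give a self-contained proof, about one page long, of the stronger bound $3n^{3/4}$, which is optimal up to the constant. With longer random-walk steps, the same argument bounds noise sensitivity. It follows that convex sets can be learned and tested to constant accuracy from $3^{\widetilde O(\sqrt n)}$ random examples, which answers a question of the same authors.

## 1. Introduction

Let $Q=\{-1,0,1\}^n$. A set $S\subseteq Q$ is *convex* if $S=Q\cap\operatorname{conv}(S)$. An *edge* is an unordered pair of points of $Q$ at distance $1$. There are $\frac{2n}{3}3^n$ edges. The *influence* of $S$ is
$$
I(S)=3^{-n}\,\#\{\text{edges with exactly one endpoint in }S\}.
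$$

### Previous results

The main structural theorem of Black, Blais and Harms [BBH] states that every convex $S\subseteq Q$ satisfies
$$
I(S)=O(n^{3/4}\log^{1/4}n).
$$
They also construct convex sets with influence $\Omega(n^{3/4})$. For learning and testing convex sets from random examples at small constant accuracy, they obtain the bounds $3^{\Omega(\sqrt n)}$ and $3^{\widetilde O(n^{3/4})}$, and they ask whether this gap can be closed. I know of no later improvement of these bounds, and no other proof of the influence theorem.

In Gaussian space, the analogous surface area bounds are due to Ball [Ba] and Nazarov [Na]. The analogous learning bounds are due to Klivans, O'Donnell and Servedio [KOS2].

### What is new

The main contribution is a short proof of the influence theorem that also removes the logarithm.

**Theorem 1.** *For every $n\ge1$ and every convex $S\subseteq Q$,*
$$
I(S)\le\left(\tfrac43+\sqrt2\right)n^{3/4}<3n^{3/4}.
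$$

We take two ingredients from [BBH]: the outward random walk and Sparre Andersen's fluctuation theorem. The proof in [BBH] follows all the halfspaces defining $S$ at once and counts the sign changes of a maximum of one-dimensional walks. It introduces several families of stopping times, compares them by induction with a renewal process, and compares that process with a perturbed simple random walk. It must also truncate to the middle layers of $Q$ and show that the walk is nearly uniform there, which costs the logarithm.

We replace all these steps with one function: the probability that a randomly stopped walk avoids $S$. One separating hyperplane bounds this function from below, and summing its increments over the edges proves the theorem. Section 2 contains the entire argument, including a proof of the fluctuation theorem, which [BBH] cites.

The remaining sections are supplements. Let $X$ be uniform in $Q$, and obtain $X'$ by resampling each coordinate independently with probability $\delta$. The *noise sensitivity* of $S$ is
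$$
\mathrm{NS}_\delta(S)=\mathbb P\big(1_S(X)\ne1_S(X')\big).
$$

**Theorem 2.** *Every convex $S\subseteq Q$ satisfies $\mathrm{NS}_\delta(S)\le10\sqrt\delta\,n^{1/4}$ for all $\delta\in[0,1]$.*

**Corollary 3.** *Let $n\ge2$ and $0<\eta<1$. Convex subsets of $Q$ can be learned to error $\eta$ from uniform random examples, with time and sample complexity $n^{O(\sqrt n/\eta^2)}$. The same sample bound holds for testing, with two-sided error, whether a set is convex or $\eta$-far from convex.*

For small constant $\eta$, this matches the lower bound of [BBH] up to a factor $O(\log n)$ in the exponent. Section 3 proves these two statements. Section 4 gives a shorter analysis of the construction in [BBH] that shows Theorem 1 is sharp.

## 2. Proof of Theorem 1

Call a list of real numbers *generic* if it is linearly independent over $\mathbb Q$. The following lemma is due to Sparre Andersen [SA]. The proof is that of Dembo, Ding and Gao [DDG], as adapted by Berger and Béthencourt [BB].

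**Lemma 4.** *There are numbers $1=q_0\ge q_1\ge\cdots\ge0$ with the following property. If $k$ generic numbers are put in uniformly random order and given independent uniform signs, then all $k$ partial sums are positive with probability $q_k$. Moreover,*
$$
\sum_{k\ge0}q_kt^k=(1-t)^{-1/2}\qquad(0\le t<1).
$$

*Proof.* We induct on $k$. Let $p$ be the probability in question for a given list of length $k\ge1$. The partial sums $s_0=0,s_1,\dots,s_k$ are distinct. The smallest is $s_j$ exactly when both sequences
$$
(s_{j-i}-s_j)_{1\le i\le j}\qquad\text{and}\qquad(s_{j+i}-s_j)_{1\le i\le k-j}
$$
are positive. Given the set of numbers placed in the first $j$ positions, these are two independent walks of the kind in the lemma. So the minimum is at $j$ with probability $q_jq_{k-j}$ if $0<j<k$, and with probability $p$ if $j=0$ or $j=k$. Hence
$$
2p+\sum_{0<j<k}q_jq_{k-j}=1.
$$
Thus $p$ depends only on $k$, and we call it $q_k$. The identity now reads $\sum_{j=0}^kq_jq_{k-j}=1$, so $(\sum_k q_kt^k)^2=1/(1-t)$. Conditioning on the last term shows that $q_k\le q_{k-1}$. ∎

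Write $x\to y$ if $y$ is obtained from $x$ by changing one zero to $\pm1$. This orients every edge. If $x$ has $z(x)$ zeros, then its outdegree is $2z(x)$ and its indegree is $n-z(x)$. The *outward walk* $X_0,X_1,\dots$ follows a uniformly random outgoing edge at each step, and stays put when there is none. We write $\mathbb P_x$ and $\mathbb E_x$ when $X_0=x$.

Fix $\varepsilon\in(0,1]$. Let $T$ be independent of the walk, with $\mathbb P(T=k)=\varepsilon^2(1-\varepsilon^2)^k$ for $k\ge0$. Define
$$
u(x)=\mathbb P_x(X_0,\dots,X_T\notin S).
$$
Clearly $u=0$ on $S$.

**Step 1: a lower bound outside $S$.** We claim that
$$
u(x)\ge\varepsilon\qquad\text{for all }x\notin S. \tag{1}
$$
By convexity, there is $v\in\mathbb R^n$ with $\langle v,s\rangle<\langle v,x\rangle$ for all $s\in S$. These are finitely many strict inequalities, so we may perturb $v$ to make its coordinates generic. The walk avoids $S$ as long as $\langle v,X_j-x\rangle\ge0$.

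For $k\le z(x)$, condition on the set of coordinates changed in the first $k$ steps. The increments of $\langle v,X_j\rangle$ are then the corresponding coordinates of $v$, in random order and with random signs. By Lemma 4,
$$
\mathbb P_x(X_0,\dots,X_k\notin S)\ge q_k.
$$
This also holds for larger $k$, because the walk no longer moves and $q_k$ is nonincreasing. Therefore $u(x)\ge\varepsilon^2\sum_kq_k(1-\varepsilon^2)^k=\varepsilon$.

**Step 2: one step of the walk.** Let $f=u+\frac\varepsilon2 1_S$, which takes values in $[0,1]$. We claim that for every $x\in Q$,
$$
\mathbb E_xf(X_1)-f(x)\ \ge\ \frac\varepsilon2\,\mathbb P_x\big(1_S(X_1)\ne1_S(x)\big)-\varepsilon^2. \tag{2}
$$
If $x\in S$, this holds because $f=\varepsilon/2$ on $S$, while $f\ge\varepsilon$ off $S$ by (1). If $x\notin S$, the Markov property gives
$$
u(x)=\varepsilon^2+(1-\varepsilon^2)\,\mathbb E_xu(X_1).
$$
So $\mathbb E_xu(X_1)-u(x)\ge-\varepsilon^2$, and adding $\frac\varepsilon2\mathbb P_x(X_1\in S)$ to both sides gives (2).

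**Step 3: sum over the edges.** Multiply (2) by the outdegree $2z(x)$ and average over uniform $x\in Q$. This gives
$$
\frac\varepsilon2 I(S)-\frac{2n}3\varepsilon^2
\ \le\ 3^{-n}\sum_{x\to y}\big(f(y)-f(x)\big)
\ =\ \mathbb E\big[f\cdot(n-3z)\big],
$$
since $n-3z$ is the indegree minus the outdegree. As $z\sim\mathrm{Bin}(n,1/3)$, the variable $n-3z$ has mean $0$ and variance $2n$. The right side therefore equals $\mathbb E[(f-\frac12)(n-3z)]$, which is at most $\frac12\sqrt{2n}$ by Cauchy–Schwarz. Hence
$$
I(S)\le\frac{4n}3\,\varepsilon+\frac{\sqrt{2n}}{\varepsilon}.
$$
Taking $\varepsilon=n^{-1/4}$ proves Theorem 1. ∎

## 3. Noise sensitivity and learning

We now change several coordinates at once, in the spirit of Peres's noise sensitivity bound for halfspaces [Pe]. For $r\ge1$, an *$r$-step* chooses a uniformly random set of $r$ zeros and replaces them with independent uniform signs. It does nothing if there are fewer than $r$ zeros. Write $d_{\rm TV}(Z,X)$ for the total variation distance between the laws of $Z$ and $X$.

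**Proposition 5.** *Let $S\subseteq Q$ be convex, let $Z$ be any random point of $Q$, and obtain $X$ from $Z$ by an $r$-step. Then*
$$
\mathbb P\big(1_S(Z)\ne1_S(X)\big)\le4\sqrt{d_{\rm TV}(Z,X)}.
$$

*Proof.* Define $u$ and $f$ as in Section 2, using the walk made of $r$-steps. In Steps 1 and 2, only the application of Lemma 4 needs to be checked again.

For $k\le z(x)/r$, the first $k$ increments $b_1,\dots,b_k$ of the walk are nonzero integer vectors with disjoint supports. So the numbers $\langle v,b_j\rangle$ are generic. The joint law of the $b_j$ is invariant under permuting them and under negating any one of them. Thus Lemma 4 applies conditionally on the set $\{\pm b_1,\dots,\pm b_k\}$, and (1) and (2) follow as before.

Put $d=d_{\rm TV}(Z,X)$. Averaging (2) over $x=Z$ and using $0\le f\le1$ gives
$$
\frac\varepsilon2\,\mathbb P\big(1_S(Z)\ne1_S(X)\big)-\varepsilon^2\le\mathbb Ef(X)-\mathbb Ef(Z)\le d.
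$$
Take $\varepsilon=\sqrt d$, or let $\varepsilon\to0$ if $d=0$. ∎

**Proof of Theorem 2.** The statement is trivial unless $0<\delta\le1/2$. Obtain $Z$ from $X$ by setting the coordinates selected for resampling to zero. The pairs $(Z,X)$ and $(Z,X')$ have the same law, so
$$
\mathrm{NS}_\delta(S)\le2\,\mathbb P\big(1_S(Z)\ne1_S(X)\big).
$$
Let $R$ be the number of coordinates with $Z_i\ne X_i$. Then $\mathbb ER=2\delta n/3$, and $Z=X$ when $R=0$.

Condition on $R=r\ge1$. By symmetry, $X$ is obtained from $Z$ by an $r$-step. We claim that under this conditioning,
$$
d_{\rm TV}(Z,X)\le 2r/\sqrt n. \tag{3}
$$
This is trivial for $r>n/2$, so assume $r\le n/2$. The $n-r$ coordinates on which $Z$ and $X$ agree are independently zero with probability
$$
p=\frac{1/3}{1-2\delta/3}\in\left[\tfrac13,\tfrac12\right].
$$
Thus $z(X)=B$ and $z(Z)=B+r$, where $B\sim\mathrm{Bin}(n-r,p)$. Each of $X$ and $Z$ is uniform given its number of zeros. Hence
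$$
d_{\rm TV}(Z,X)=d_{\rm TV}(B+r,B)\le r\,d_{\rm TV}(B+1,B).
$$
Let $m=n-r+1\ge n/2$ and $B'\sim\mathrm{Bin}(m,p)$. The identity
$$
\mathbb P(B=k-1)-\mathbb P(B=k)=\mathbb P(B'=k)\,\frac{k-mp}{mp(1-p)}
$$
gives
$$
d_{\rm TV}(B+1,B)=\frac{\mathbb E|B'-mp|}{2mp(1-p)}\le\frac1{2\sqrt{mp(1-p)}}\le\frac3{2\sqrt n}.
$$
This proves (3). By Proposition 5 and Jensen's inequality,
$$
\mathrm{NS}_\delta(S)\le8\,\mathbb E\sqrt{2R/\sqrt n}\le\frac{16}{\sqrt3}\sqrt\delta\,n^{1/4}\le10\sqrt\delta\,n^{1/4}.\qquad∎
$$

**Proof of Corollary 3.** We use the standard reductions of [LMN, KOS1, GGR]. Choose an orthonormal basis $\phi_0=1,\phi_1,\phi_2$ for functions on $\{-1,0,1\}$ with the uniform measure. The products $\phi_\alpha(x)=\prod_i\phi_{\alpha_i}(x_i)$ form an orthonormal basis on $Q$. Let $|\alpha|$ be the number of nonzero entries of $\alpha$, and write $g=2\cdot1_S-1=\sum_\alpha\hat g(\alpha)\phi_\alpha$.

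Since $\mathbb E[\phi_\alpha(X')\mid X]=(1-\delta)^{|\alpha|}\phi_\alpha(X)$, we have
$$
2\,\mathrm{NS}_\delta(S)=\sum_\alpha\big(1-(1-\delta)^{|\alpha|}\big)\hat g(\alpha)^2.
$$
Take $D=\lceil(640/\eta)^2\sqrt n\rceil$ and $\delta=1/D$. Theorem 2 gives
$$
\sum_{|\alpha|>D}\hat g(\alpha)^2\le\frac{20\,n^{1/4}}{(1-e^{-1})\sqrt D}\le\frac\eta{20}.
$$

There are $M\le(2n+1)^D$ coefficients with $|\alpha|\le D$. Estimate each one by the empirical mean of $g\phi_\alpha$ over $s=\lceil20M/\eta\rceil$ examples, and let $G$ be the resulting linear combination of the $\phi_\alpha$. Each estimate is unbiased and has variance at most $1/s$. Therefore
$$
\mathbb E\|g-G\|_2^2\le\eta/20+M/s\le\eta/10.
$$
The hypothesis $\{G\ge0\}$ has error at most $\|g-G\|_2^2$. By Markov's inequality, this is less than $\eta$ with probability at least $9/10$.

To test an arbitrary set $S$, run the learner with accuracy $\eta/4$ to get a set $H$. Reject if $H$ is not within distance $\eta/4$ of a convex set; this check uses no samples. Otherwise, use $O(\eta^{-2})$ fresh examples to estimate the distance between $S$ and $H$ to within $\eta/8$, with probability at least $9/10$. Accept exactly when the estimate is at most $\eta/2$.

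A convex $S$ is accepted with probability at least $4/5$. If $S$ is $\eta$-far from convex, then any $H$ that passes the first check is $3\eta/4$-far from $S$. So $S$ is rejected with probability at least $9/10$. ∎

## 4. Sharpness of Theorem 1

The following result and its construction are from [BBH], where they build on [Ka, Na]. The analysis below uses only ratios of neighbouring binomial probabilities.

**Proposition 6.** *For all large $n$, some convex $S\subseteq Q$ has $I(S)=\Omega(n^{3/4})$.*

*Proof.* For a uniformly random edge $x\to y$, we have $\|x\|_1\sim\mathrm{Bin}(n-1,2/3)$. So $\mathbb E(\|x\|_1-2n/3)^2\le n/2$, and at least half the edges satisfy $\big|\|x\|_1-2n/3\big|\le\sqrt n$. We can therefore choose $\tau\in\{\lfloor n^{3/4}\rfloor,\lfloor n^{3/4}\rfloor+1\}$ so that at least a quarter of the edges have $\|x\|_1$ in
$$
K=\{k:\ |k-2n/3|\le\sqrt n,\ \ k\equiv\tau \bmod 2\}.
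$$

Let $W_k$ be a sum of $k$ independent uniform signs, and put $b(k,t)=\mathbb P(W_k=t)$. For $k\in K$ and $t\in\{\tau,\tau+2,\dots,k\}$,
$$
\frac{b(k+2,\tau)}{b(k,\tau)}=\frac{(k+1)(k+2)}{(k+2)^2-\tau^2}=1+O(n^{-1/2}),
\qquad
\frac{b(k,t+2)}{b(k,t)}=\frac{k-t}{k+t+2}\le1-\frac\tau n.
$$
The first ratio shows that the numbers $b(k,\tau)$, $k\in K$, agree up to a constant factor. The second gives $\mathbb P(W_k\ge\tau)\le(n/\tau)\,b(k,\tau)$. Put $a=\max_{k\in K}\mathbb P(W_k\ge\tau)$. Then there is an absolute constant $c>0$ such that
$$
b(k,\tau)\ge ca\tau/n\qquad\text{for all }k\in K.
$$

Take $N=\lceil1/(2a)\rceil$ independent uniform vectors $v_1,\dots,v_N\in\{\pm1\}^n$, and form the convex set
$$
S=\{x\in Q:\ \langle v_j,x\rangle\le\tau\text{ for all }j\}.
$$
Fix an edge $x\to y$ with $\|x\|_1=k\in K$. It leaves $S$ if, for some $j$, we have $\langle v_j,x\rangle=\tau$ and $\langle v_j,y\rangle=\tau+1$, while $\langle v_i,x\rangle<\tau$ for all $i\ne j$. These $N$ events are disjoint, so their total probability is at least
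$$
N\cdot\tfrac12b(k,\tau)\cdot(1-a)^{N-1}\ge\frac{c\tau}{8n}.
$$
Here we used $Na\ge1/2$ and $(1-a)^{N-1}\ge1-(N-1)a\ge1/2$. Summing over these edges gives
$$
\mathbb E\,I(S)\ge\frac{2n}3\cdot\frac14\cdot\frac{c\tau}{8n}=\Omega(n^{3/4}).\qquad∎
$$

Together with Theorem 1, this shows that the maximum influence of a convex subset of $\{-1,0,1\}^n$ is $\Theta(n^{3/4})$.
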